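# A short proof of Modoi's criterion for dual Brown representability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modoi proved Brown representability for covariant functors under the hypothesis that a power of a cophantom ideal lies in a phantom ideal. We give a short, self-contained proof. The hypothesis makes the map "1 − shift" invertible on every tower of cophantom maps, and this alone implies representability, by one lemma applied twice. The same argument removes the derivator hypothesis from the known representability theorem for weakly cocompact cogenerators.

## 1. Introduction

### The theorem

Categories have small Hom sets, subcategories are full, and products are indexed by sets. Let $\mathcal T$ be a triangulated category with products, and let $\mathcal S$ be a class of objects. Put
$$\mathcal S^\perp=\{Y\mid \mathcal T(S,Y)=0\ \text{ for all } S\in\mathcal S\},$$
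and define ${}^\perp\mathcal S$ dually. We use the following terms.

- $\mathcal S$ is *$\Sigma$-stable* if it is closed under $\Sigma$ and $\Sigma^{-1}$.
- A map $f$ is *$\mathcal S$-phantom* if $\mathcal T(S,f)=0$ for all $S\in\mathcal S$. It is *$\mathcal S$-cophantom* if $\mathcal T(f,S)=0$ for all $S\in\mathcal S$.
- $\operatorname{Coloc}(\mathcal S)$ is the smallest triangulated subcategory that contains $\mathcal S$ and is closed under products.
- A *localization sequence* is a pair of triangulated functors $\mathcal L\xrightarrow{I}\mathcal T\xrightarrow{Q}\mathcal U$ such that $I$ is fully faithful, $\operatorname{Ker}Q=\operatorname{Im}I$, and both functors have right adjoints.

**Theorem A** (Modoi [10, Theorem 1.5]). *Let $\mathcal T$ be a triangulated category with products, let $\mathcal G\subseteq\mathcal T$ be a $\Sigma$-stable set, and put $\mathcal U=(\mathcal G^\perp)^\perp$. Suppose there are a $\Sigma$-stable set $\mathcal C\subseteq\mathcal U$ and an integer $s\ge1$ such that every composite of $s$ $\mathcal C$-cophantom maps in $\mathcal T$ is $\mathcal G$-phantom. Then:*

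1. *every product-preserving homological functor $\mathcal U\to\mathrm{Ab}$ is representable;*
2. *$\mathcal U=\operatorname{Coloc}(\mathcal C)$;*
3. *there is a localization sequence $\mathcal G^\perp\to\mathcal T\to\mathcal U$.*

In [10] the hypothesis is written $\Psi(\mathcal C)^s\subseteq\Phi(\mathcal G)$. The theorem contains Krause's theorem on symmetric generators [6, Theorem B], where $s=1$. With $s=2$ and Neeman's cogenerators [15], it gives dual Brown representability for the homotopy category of projective modules [9].

### Previous proofs

The only proof of Theorem A in full generality that I know is the original one. With the results it relies on, it has five stages.

1. The octahedral axiom gives approximations by objects of $\operatorname{Prod}_n(\mathcal C)$, the $n$-fold extensions of retracts of products of objects of $\mathcal C$ [10, Lemmas 1.2–1.4].
2. A limit argument from [15] shows that every object of $\mathcal U$ is a homotopy limit of such approximations.
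3. The given functor has a weakly initial element on each $\operatorname{Prod}_n(\mathcal C)$ [14, Lemma 2.3].
4. These elements are assembled using a product over all towers connecting them, homotopy pullbacks and Milnor sequences [8, Lemma 7].
5. Heller's theorem [5], reproved in [8] by abelianization and the adjoint functor theorem, gives a representing object.

Later, Modoi [11, Theorem 1.4(3)] proved dual Brown representability for categories with weakly cocompact cogenerators. That proof again uses stages 3–5, and it assumes that the category is the base of a strong stable derivator. Oppermann, Psaroudakis and Stai [16, Theorem A.6] construct the representing object explicitly for $0$-cocompact cogenerators, also assuming a stable derivator. Theorem A assumes no such enhancement.

### What is new

For a tower $Y_0\xleftarrow{t_0}Y_1\xleftarrow{t_1}\cdots$, the letter $t$ without an index denotes the shift endomorphism of $\prod Y_n$. It is defined by $\pi_nt=t_n\pi_{n+1}$, where the $\pi_n$ are the projections. The homotopy limit is defined by a triangle
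$$\operatorname{holim}Y_n\xrightarrow{(p_n)}\prod Y_n\xrightarrow{1-t}\prod Y_n\longrightarrow\Sigma\operatorname{holim}Y_n .$$
Thus $t_np_{n+1}=p_n$, and the homotopy limit is zero exactly when $1-t$ is invertible.

**Theorem B.** *Let $\mathcal U$ be a triangulated category with products, and let $\mathcal C$ be a $\Sigma$-stable set of objects. Assume:*

> (V) *the map $1-t$ is invertible for every tower of $\mathcal C$-cophantom maps.*

*Then every product-preserving homological functor $H\colon\mathcal U\to\mathrm{Ab}$ is represented by an object of $\operatorname{Coloc}(\mathcal C)$.*

The new contribution is a direct proof of Theorem B in an arbitrary triangulated category. For the base of a strong stable derivator, the statement is contained in [11, Theorem 1.4]. In the situation of Theorem A, condition (V) follows from a finite geometric series.

Section 2 replaces all five stages above. It uses only products and the exact sequences of triangles. It needs no filtration $\operatorname{Prod}_n(\mathcal C)$, octahedral axiom, homotopy pullback, abelianization, enhancement or earlier representability theorem.

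Several ingredients are classical. The tower of Section 2.1 is dual to that of Brown [3] and Neeman [12, Theorem 3.1]. Its special case, the Adams tower, is studied in [1, 4]. Lifting through one triangle at a time is familiar from representability arguments such as [14, 17]. The passage from a weakly initial element to an initial one follows Freyd [7, §V.6] and Heller [5]. The splitting of idempotents is due to Bökstedt and Neeman [2]. The simplification comes from the Lemma below and its use in both halves of the proof.

## 2. Proof of Theorem B

For $f\colon W\to Y$ and $w\in H(W)$, write $fw$ for $H(f)(w)$. A *pair* $(W,w)$ is an object $W$ with an element $w\in H(W)$. A *map of pairs* $(W,w)\to(Y,y)$ is a map $f\colon W\to Y$ with $fw=y$. We identify $H(\prod Y_i)$ with $\prod H(Y_i)$.

Let $\mathcal P$ be the class of products of objects of $\mathcal C$. It is $\Sigma$-stable. Call a pair *ample* if it maps to every pair $(P,q)$ with $P\in\mathcal P$. A pair that maps to an ample pair is ample.

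There is an ample pair $(E,\varepsilon)$ with $E\in\mathcal P$. Take
$$E=\prod_{C\in\mathcal C,\ c\in H(C)}C,$$
and let $\varepsilon$ have coordinate $c$ in the factor indexed by $(C,c)$. The projections onto the factors $(C_i,q_i)$ define a map from $(E,\varepsilon)$ to any given pair $(\prod C_i,(q_i))$.

### 2.1. The tower of a pair

Let $(W_0,w_0)$ be a pair. Given $(W_n,w_n)$, consider the set of all maps $f\colon W_n\to C$ with $C\in\mathcal C$ and $fw_n=0$. They are the components of one map $W_n\to\prod_f C$, which kills $w_n$. Complete it to a triangle
$$W_{n+1}\xrightarrow{t_n}W_n\longrightarrow\prod\nolimits_f C\longrightarrow\Sigma W_{n+1},$$
and use exactness to choose $w_{n+1}\in H(W_{n+1})$ with $t_nw_{n+1}=w_n$. By construction, checking one factor of $P$ at a time,
$$fw_n=0\ \Longrightarrow\ ft_n=0\qquad\text{for all } f\colon W_n\to P \text{ with } P\in\mathcal P. \tag{1}$$

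Put $X=\operatorname{holim}W_n$. The element $(w_n)\in H(\prod W_n)$ is killed by $1-t$, so it lifts to some $x\in H(X)$. This makes each $p_n$ a map of pairs $(X,x)\to(W_n,w_n)$. If $W_0$ lies in $\operatorname{Coloc}(\mathcal C)$, then so do all the $W_n$ and $X$.

For a pair of the form $(Y,0)$, we can choose all the lifted elements to be zero. We call the result the *Adams tower* of $Y=Y_0$, and write its triangles as
$$\Sigma^{-1}P_n\xrightarrow{d_n}Y_{n+1}\xrightarrow{\psi_n}Y_n\xrightarrow{a_n}P_n\xrightarrow{b_n}\Sigma Y_{n+1},\qquad P_n\in\mathcal P. \tag{2}$$
By (1), each $\psi_n$ is $\mathcal C$-cophantom. Hence $1-\psi$ is an automorphism of $\prod Y_n$, by (V).

### 2.2. The key lemma

Property (1) concerns only targets in $\mathcal P$. On passing to the homotopy limit, it extends to all targets.

**Lemma.** *Let $(W_0,w_0)$ be ample, and let $p_0\colon(X,x)\to(W_0,w_0)$ be constructed as above. For every object $Y$ and every map $f\colon W_0\to Y$,*
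$$fw_0=0\ \Longrightarrow\ fp_0=0 .$$

*Proof.* Suppose $fw_0=0$, and take the Adams tower (2) of $Y$. Starting from $f_0=f$, we construct maps $f_n\colon W_n\to Y_n$ with
$$f_nw_n=0,\qquad \psi_nf_{n+1}=f_nt_n .$$

Suppose $f_n$ is given. By (1) we have $a_nf_nt_n=0$, so $f_nt_n=\psi_nh$ for some $h\colon W_{n+1}\to Y_{n+1}$. Since $\psi_nhw_{n+1}=f_nw_n=0$, we have $hw_{n+1}=d_nq$ for some $q\in H(\Sigma^{-1}P_n)$. The pair $(W_{n+1},w_{n+1})$ is ample, so $q=kw_{n+1}$ for some $k\colon W_{n+1}\to\Sigma^{-1}P_n$. Then $f_{n+1}=h-d_nk$ has both required properties.

Now $\psi_nf_{n+1}p_{n+1}=f_nt_np_{n+1}=f_np_n$. So the map $(f_np_n)\colon X\to\prod Y_n$ is killed by the automorphism $1-\psi$. It is therefore zero, and in particular $fp_0=0$. $\square$

### 2.3. First application: a weakly initial pair

Apply the Lemma to $(E,\varepsilon)$. We obtain $p\colon(X,x)\to(E,\varepsilon)$ with $X\in\operatorname{Coloc}(\mathcal C)$. We claim that *$(X,x)$ maps to every pair $(Y,y)$.*

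Take the Adams tower (2) of $Y$. Starting from $y_0=y$, we construct elements $y_n\in H(Y_n)$ and maps $g_n\colon X\to Y_n$ with
$$y_n-\psi_ny_{n+1}=g_nx. \tag{3}$$

Suppose $y_n$ is given. By ampleness, $a_ny_n=k\varepsilon$ for some $k\colon E\to P_n$. Then $b_nk\varepsilon=b_na_ny_n=0$, so the Lemma gives $b_nkp=0$. Hence $kp=a_ng_n$ for some $g_n\colon X\to Y_n$. Since
$$a_n(y_n-g_nx)=k\varepsilon-kpx=0,$$
exactness provides an element $y_{n+1}$ satisfying (3).

Put $g=(g_n)\colon X\to\prod Y_n$ and $\bar y=(y_n)\in H(\prod Y_n)$. Equation (3) says that $(1-\psi)\bar y=gx$. So the map
$$\pi_0(1-\psi)^{-1}g\colon X\longrightarrow Y$$
sends $x$ to $y$. This proves the claim.

### 2.4. Second application: a representing object

The pair $(X,x)$ is ample. Apply the Lemma to it, obtaining $p'\colon(X',x')\to(X,x)$. By Section 2.3 there is a map $j\colon(X,x)\to(X',x')$. The endomorphism $e=p'j$ of $X$ satisfies $ex=x$ and
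$$fx=0\ \Longrightarrow\ fe=0\qquad\text{for all } f\colon X\to Y. \tag{4}$$
Taking $f=1-e$ shows that $e^2=e$.

We recall from [2] why $e$ splits. Let
$$R=\operatorname{holim}\,(X\xleftarrow{e}X\xleftarrow{e}\cdots)\in\operatorname{Coloc}(\mathcal C),$$
and let $i\colon R\to X$ be the map to the zeroth term. For any object $Z$, put $A=\mathcal U(Z,X)=eA\oplus(1-e)A$. The map $1-t$ acts on $((1-e)A)^{\mathbb N}$ as the identity. On $(eA)^{\mathbb N}$ it acts by $(u_n)\mapsto(u_n-u_{n+1})$, which is onto and has the constant sequences as its kernel. This holds for $\Sigma Z$ as well, so the long exact sequence shows that $i$ maps $\mathcal U(Z,R)$ isomorphically onto $eA$. Thus $i$ is a monomorphism, $ei=i$, and $e=ir$ for some $r\colon X\to R$. From $iri=i$ we get $ri=1_R$.

Finally, consider the natural map
$$\mathcal U(R,Y)\longrightarrow H(Y),\qquad h\longmapsto hrx .$$
It is surjective: by Section 2.3, every element of $H(Y)$ has the form $fx=fex=(fi)rx$. It is injective: if $hrx=0$, then $hre=0$ by (4), so $h=hrei=0$. Hence $R$ represents $H$. This proves Theorem B. $\square$

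## 3. Proof of Theorem A

The class $\mathcal G^\perp$ is $\Sigma$-stable, so $\mathcal U$ is a triangulated subcategory of $\mathcal T$ closed under products. Also $\mathcal U\cap\mathcal G^\perp=0$, because an object of the intersection has zero identity map.

**Condition (V).** Let $(Y_n,t_n)$ be a tower of $\mathcal C$-cophantom maps in $\mathcal U$, and let $G\in\mathcal G$. Each composite $t_n\cdots t_{n+s-1}$ is $\mathcal G$-phantom. So $t^s$ acts as zero on
$$\mathcal T\Big(G,\prod Y_n\Big)=\prod\mathcal T(G,Y_n),$$
and $1-t$ acts on this group with inverse $1+t+\dots+t^{s-1}$. Since $\mathcal G$ is $\Sigma$-stable, the cone of $1-t$ lies in $\mathcal G^\perp$. It also lies in $\mathcal U$, so it is zero. Thus (V) holds.

**Assertions 1 and 2.** Theorem B gives assertion 1. For $Y\in\mathcal U$, it also shows that $\mathcal U(Y,-)$ is represented by some $R\in\operatorname{Coloc}(\mathcal C)$. By Yoneda's lemma $Y\cong R$, which gives assertion 2.

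**Assertion 3.** For every $Y\in\mathcal T$, the functor $\mathcal T(Y,-)|_{\mathcal U}$ is representable by assertion 1. So the inclusion $\mathcal U\to\mathcal T$ has a left adjoint $Q$, and $\operatorname{Ker}Q={}^\perp\mathcal U$. The functor $Q$ is triangulated, as is every adjoint of a triangulated functor [13, Lemma 5.3.6].

We have $\mathcal G^\perp\subseteq{}^\perp\mathcal U$ by the definition of $\mathcal U$. Conversely, let $N\in{}^\perp\mathcal U$. Then $1_N$ is $\mathcal C$-cophantom, so $1_N=(1_N)^s$ is $\mathcal G$-phantom, which means that $N\in\mathcal G^\perp$. Thus $\operatorname{Ker}Q=\mathcal G^\perp$.

For $Y\in\mathcal T$, complete the unit of the adjunction to a triangle
$$N\longrightarrow Y\longrightarrow QY\longrightarrow\Sigma N.$$
The map $\mathcal T(QY,U)\to\mathcal T(Y,U)$ is bijective for all $U\in\mathcal U$, so $N\in{}^\perp\mathcal U=\mathcal G^\perp$. For $M\in\mathcal G^\perp$, the groups $\mathcal T(M,QY)$ and $\mathcal T(M,\Sigma^{-1}QY)$ vanish, so $\mathcal T(M,N)\to\mathcal T(M,Y)$ is bijective. Hence $Y\mapsto N$ defines a right adjoint of the inclusion $\mathcal G^\perp\to\mathcal T$. This completes the proof. $\square$

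**Remark.** The same proof works if $\mathcal G$ is a proper class, and if the exponent $s$ depends on $G\in\mathcal G$.

## 4. Two further consequences

This section is not needed for Theorem A.

**Corollary.** *Let $\mathcal U$ be a triangulated category with products, and let $\mathcal C$ be a $\Sigma$-stable set with ${}^\perp\mathcal C=0$. Suppose one of the following holds:*

- *(a) $\mathcal U(\operatorname{holim}Y_n,C)=0$ for every tower of $\mathcal C$-cophantom maps and every $C\in\mathcal C$;*
- *(b) countable products of $\mathcal C$-cophantom maps are $\mathcal C$-cophantom.*

*Then every product-preserving homological functor $\mathcal U\to\mathrm{Ab}$ is representable.*

*Proof.* Consider a tower of $\mathcal C$-cophantom maps $t_n$. In case (a), its homotopy limit lies in ${}^\perp\mathcal C=0$. In case (b), the shift $t$ factors through $\prod t_n$ and so is $\mathcal C$-cophantom. Then $\mathcal U(1-t,C)$ is the identity for all $C\in\mathcal C$, and the cone of $1-t$ lies in ${}^\perp\mathcal C=0$. In both cases (V) holds and Theorem B applies. $\square$

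After closing the cogenerating set under shifts, case (a) gives [11, Theorem 1.4(3)] without the derivator hypothesis. It includes cogeneration by $0$-cocompact objects, since these satisfy (a) by [11, Lemma 3.1]. So the representability assertion of [16, Theorem A.6] also holds without an enhancement. We make no claim about the particular description of the representing object given there.

Case (b), read in the opposite category, is Krause's theorem for perfectly generated categories [6, Theorem A], stated in terms of phantom maps.

## References

[1] A. Beligiannis, *Relative homological algebra and purity in triangulated categories*, J. Algebra 227 (2000), 268–361.

[2] M. Bökstedt and A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993), 209–234.

[3] E. H. Brown, *Cohomology theories*, Ann. of Math. 75 (1962), 467–484.

[4] J. D. Christensen, *Ideals in triangulated categories: phantoms, ghosts and skeleta*, Adv. Math. 136 (1998), 284–339.

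[5] A. Heller, *On the representability of homotopy functors*, J. London Math. Soc. 23 (1981), 551–562.

[6] H. Krause, *A Brown representability theorem via coherent functors*, Topology 41 (2002), 853–861.

[7] S. Mac Lane, *Categories for the Working Mathematician*, Springer, 1971.

[8] G. C. Modoi, *The dual of Brown representability for homotopy categories of complexes*, J. Algebra 392 (2013), 115–124; arXiv:1207.2113.

[9] G. C. Modoi, *The dual of the homotopy category of projective modules satisfies Brown representability*, arXiv:1308.0113.

[10] G. C. Modoi, *Constructing cogenerators in triangulated categories and Brown representability*, arXiv:1402.7211.

[11] G. C. Modoi, *Weight structures cogenerated by weak cocompact objects*, arXiv:1911.13266.

[12] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996), 205–236.

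[13] A. Neeman, *Triangulated Categories*, Annals of Mathematics Studies 148, Princeton University Press, 2001.

[14] A. Neeman, *Brown representability follows from Rosický's theorem*, J. Topology 2 (2009), 262–276.

[15] A. Neeman, *Explicit cogenerators for the homotopy category of projective modules over a ring*, Ann. Sci. Éc. Norm. Supér. 44 (2011), 607–629.

[16] S. Oppermann, C. Psaroudakis and T. Stai, *Partial Serre duality and cocompact objects*, arXiv:2104.12498.

[17] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008), 193–256.
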